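\documentclass[a4paper,12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\newcommand{\ksp}{K_0^{\mathrm{sp}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title{Barcoding Invariants and Their Exchange by an Involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many substitutes for the persistence barcode in the multi-parameter setting are \emph{barcoding invariants}: they send a module to a signed sum of modules from a fixed basis, and they leave the basis modules unchanged. Escolar and Kim proved that two such invariants $f$ and $g$ with a common basis are equal or incomparable, and that a \emph{transfer isomorphism} matches the failures of $f$ with those of $g$. We give a simpler proof of this theorem in its full generality. The point is that $1-f-g$ is an involution of the whole split Grothendieck group which exchanges $f$ and $g$ up to sign. The transfer isomorphism and its inverse are both restrictions of this one map. The involution also extends the transfer from a pair of indistinguishable modules to an arbitrary finite family of modules.
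\end{abstract}

\section{Introduction}

In Topological Data Analysis, a dataset is often summarized by a \emph{persistence module}, that is, a functor from a poset to vector spaces. Over a totally ordered set, a pointwise finite dimensional module is determined by its barcode. With two or more parameters, no discrete invariant can play this role \cite{CZ}, and one works with incomplete invariants instead.

Among these are the generalized persistence diagram \cite{KM} and the invariants obtained from interval resolutions \cite{AENY,BBH1}. They describe a module by a signed multiset of intervals. Escolar and Kim \cite{EK} call such an invariant \emph{barcoding} if it is additive and returns the true barcode on interval decomposable modules. They also allow any set of indecomposables, the \emph{basis}, in place of the intervals (cf.\ \cite{ABH}). Following \cite{BBH1,BBH2}, they compare invariants by their kernels. Their main result \cite[Theorems 3.11 and 3.14]{EK} has two parts: distinct barcoding invariants $f$ and $g$ with the same basis are incomparable, and $x\mapsto x-g(x)$ is an isomorphism $\ker f\to\ker g$ that fixes the common part of the kernels and matches the remaining parts.

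\paragraph{Contributions}
\begin{enumerate}
\item\label{c:proof} We reprove both parts (Theorem~\ref{thm:main}). The first takes one line. All assertions of the second are read off from the fact that $1-f-g$ is an involution exchanging $f$ and $g$ up to sign (Lemma~\ref{lem:exchange}). The argument uses only the definitions.
\item\label{c:family} We deduce that, for any finite family of modules, adding basis summands to its members reverses the roles of $f$ and $g$ on all pairs at once (Theorem~\ref{thm:family}).
\end{enumerate}

The only earlier arguments that we know for this result are those of \cite{EK}. They are already elementary and short, so the saving in length is modest; Section~\ref{sec:comparison} says which steps disappear.

The operator $1-p-q$ of two idempotents $p,q$ is classical. It goes back, together with the identity $(p-q)^2+(1-p-q)^2=1$, to Kato (see \cite{Simon} for the history). It was used to interchange two projections by Avron, Seiler and Simon \cite{ASS} and by B\"ottcher, Simon and Spitkovsky \cite{BSS}. When $p$ and $q$ have the same image, $(p-q)^2=0$, so the involution property used here is a special case of Kato's identity. Our contribution is its application to barcoding invariants. We verify directly everything that we need about it.

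\paragraph{Organization}
Section~\ref{sec:background} fixes the terminology. Contribution~\ref{c:proof} is in Section~\ref{sec:main} and Contribution~\ref{c:family} is in Section~\ref{sec:applications}. Section~\ref{sec:discussion} comments on the scope of the method.

\section{Background}\label{sec:background}

This section recalls the setting of \cite{EK}.

\begin{convention}
The category $\cD$ is essentially small and Krull--Schmidt. An example is the category of finitely presentable representations of a poset. The notation $\cC\subseteq\cD$ is reserved for full subcategories that contain $0$ and are closed under isomorphisms, finite direct sums and direct summands.
\end{convention}

The \emph{split Grothendieck group} $\ksp(\cD)$ is the abelian group generated by the isomorphism classes $[M]$ of objects, subject to $[M\oplus N]=[M]+[N]$. Each of its elements has the form $[M]-[N]$. Since decompositions into indecomposables are unique \cite[Theorem~4.2]{Krause}, this group is free on the classes of indecomposables. In particular, $\ksp(\cC)$ is a subgroup of $\ksp(\cD)$ whenever $\cC\subseteq\cD$.

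\begin{definition}[\cite{BBH2,EK}]
An \emph{additive invariant} on $\cD$ is a homomorphism from $\ksp(\cD)$ to an abelian group. Given two of them, $f$ is \emph{finer} than $g$ if $\ker f\subseteq\ker g$. They are \emph{equivalent} if each is finer than the other, and \emph{incomparable} if neither is.
\end{definition}

Thus $[M]-[N]$ lies in $\ker f\setminus\ker g$ exactly when $g$ tells $M$ and $N$ apart and $f$ does not.

\begin{definition}[{\cite[Definition 3.1]{EK}}]
Let $\cC\subseteq\cD$. A \emph{$\cC$-barcoding} invariant is a homomorphism $\ksp(\cD)\to\ksp(\cC)$ that fixes every element of $\ksp(\cC)$. An additive invariant equivalent to one of these is \emph{$\cC$-barcoding-equivalent}.
\end{definition}

\section{Barcoding invariants and their exchange}\label{sec:main}

We first construct the involution for arbitrary abelian groups, then deduce the theorem of Escolar and Kim, and finally compare the proofs. A homomorphism from a group to one of its subgroups is regarded as an endomorphism, and $1$ denotes the identity map.

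\subsection{The exchange involution}

\begin{lemma}\label{lem:exchange}
Let $G$ be a subgroup of an abelian group $H$, and let $f,g:H\to G$ be homomorphisms that fix every element of $G$. Then $R:=1-f-g$ satisfies
\[
 fR=-g,\qquad gR=-f,\qquad R^2=1.
\]
\end{lemma}

\begin{proof}
Since $f$ fixes the values of $f$ and of $g$, we have $fR=f-f-g=-g$. By symmetry, $gR=-f$. Hence $R^2=R-fR-gR=R+g+f=1$.
\end{proof}

Figure~\ref{fig:parallelogram} illustrates the lemma.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[gray] (-1.6,0)--(4.6,0) node[right,black]{$G$};
\coordinate (x) at (1,1.2);
\coordinate (y) at (2,-1.2);
\coordinate (a) at (0,0);
\coordinate (b) at (3,0);
\draw[->,thick,shorten >=3pt] (x)--(a);
\draw[->,thick,shorten >=3pt] (y)--(b);
\draw[->,thick,dashed,shorten >=3pt] (x)--(b);
\draw[->,thick,dashed,shorten >=3pt] (y)--(a);
\fill (x) circle (1.5pt) node[above]{$x$};
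\fill (y) circle (1.5pt) node[below]{$-R(x)$};
\fill (a) circle (1.5pt) node[above left]{$f(x)$};
\fill (b) circle (1.5pt) node[above right]{$g(x)$};
\end{tikzpicture}
\caption{The maps $f$ (solid) and $g$ (dashed) project onto $G$ along two directions. Passing to the opposite vertex of the parallelogram swaps the two projections.}
\label{fig:parallelogram}
\end{figure}

\subsection{Incomparability and the transfer isomorphism}

\begin{theorem}[{Escolar--Kim \cite[Theorems 3.11 and 3.14]{EK}}]\label{thm:main}
Let $\cC\subseteq\cD$, and let $f$ and $g$ be $\cC$-barcoding invariants on $\cD$.
\begin{enumerate}[label=(\roman*)]
\item\label{i:dichotomy} Either $f=g$, or $f$ and $g$ are incomparable.
\item\label{i:transfer} The formula $T(x)=x-g(x)$ defines a group isomorphism $T:\ker f\to\ker g$. It fixes $\ker f\cap\ker g$ pointwise and maps $\ker f\setminus\ker g$ bijectively onto $\ker g\setminus\ker f$.
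\end{enumerate}
\end{theorem}

\begin{proof}
\ref{i:dichotomy}: We have $f(1-f)=0$, so $\ker f\subseteq\ker g$ forces $0=g(1-f)=g-f$. The opposite inclusion is symmetric.

\ref{i:transfer}: By Lemma~\ref{lem:exchange}, $R=1-f-g$ is an automorphism of $\ksp(\cD)$ with
\[
 R(x)\in\ker g\iff x\in\ker f,
 \qquad
 R(x)\in\ker f\iff x\in\ker g.
\]
So it maps $\ker f$ onto $\ker g$, and $\ker f\setminus\ker g$ onto $\ker g\setminus\ker f$. The formula for $R$ reduces to $T$ on $\ker f$, and to the identity on $\ker f\cap\ker g$.
\end{proof}

The versions for equivalent invariants \cite[Corollaries 3.12 and 3.17]{EK} need no further work.

\begin{corollary}
Two $\cC$-barcoding-equivalent invariants $f'$ and $g'$ are equivalent or incomparable. If $f$ and $g$ are $\cC$-barcoding invariants equivalent to $f'$ and $g'$ respectively, then their map $T$ has all the properties in Theorem~\ref{thm:main}~\ref{i:transfer} with respect to $\ker f'$ and $\ker g'$.
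\end{corollary}

\begin{proof}
Substitute $\ker f=\ker f'$ and $\ker g=\ker g'$ in Theorem~\ref{thm:main}.
\end{proof}

\subsection{Comparison with prior proofs}\label{sec:comparison}

For part~\ref{i:dichotomy}, Escolar and Kim turn the inclusion of kernels into a factorization $g=\phi f$, identify the images of $f$ and $g$, and show that $\phi$ is the identity \cite[Remark 2.14 and Lemma 3.10]{EK}. Applying $g$ to $1-f$ replaces these three steps, and the factorization lemma is no longer needed.

For part~\ref{i:transfer}, they regard $T$ as a restriction of $1-g$. That map kills $\ksp(\cC)$, so invertibility has to be established on the kernels. Their proof checks that $T$ lands in $\ker g$, introduces a second map $S:\ker g\to\ker f$, and computes the composites of $S$ and $T$. A separate calculation, which gives $f(T(x))=-g(x)$, handles the two set differences. Our change is to include the term $-f$, which vanishes on $\ker f$. Then $S$ and $T$ become the same map, and the last identity holds on the whole group. This one identity, with its mirror image, gives the codomain, the inverse and the statement on set differences.

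A second construction of $T$ in \cite[Remark 3.15]{EK} uses the splitting lemma to identify each kernel with $\ksp(\cD)/\ksp(\cC)$, and then computes the composite of the two identifications. The proof above needs neither the splitting lemma nor a quotient group.

\section{Applications}\label{sec:applications}

The map $T$ is defined on $[M]-[N]$ only when $f$ fails to separate $M$ from $N$. Since $R$ is defined everywhere, it can be applied to individual modules. This gives a simultaneous transfer for any finite family.

\begin{theorem}[Exchange on finite families]\label{thm:family}
Let $f$ and $g$ be $\cC$-barcoding invariants on $\cD$, and let $M_1,\dots,M_n\in\cD$. There are $A_1,\dots,A_n\in\cC$ such that the objects $N_i:=M_i\oplus A_i$ satisfy, for all $i$ and $j$,
\begin{align*}
 f([N_i])-f([N_j])&=g([M_j])-g([M_i]),\\
 g([N_i])-g([N_j])&=f([M_j])-f([M_i]).
\end{align*}
\end{theorem}

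\begin{proof}
Write $(f+g)([M_i])=[U_i]-[V_i]$ with $U_i,V_i\in\cC$, and put $A_i:=V_i\oplus\bigoplus_{\ell\ne i}U_\ell$. Then
\[
 [N_i]=R([M_i])+\sum_{\ell=1}^n[U_\ell],
\]
so $[N_i]-[N_j]=R([M_i]-[M_j])$. Now use $fR=-g$ and $gR=-f$.
\end{proof}

In words, $f$ separates $N_i$ from $N_j$ exactly when $g$ separates $M_i$ from $M_j$, and likewise with $f$ and $g$ reversed. The sizes of the differences are exchanged as well, for any norm on $\ksp(\cC)$.

\begin{example}
Let $\cD$ consist of the finite dimensional representations of a finite poset, and $\cC$ of the interval decomposable ones. Let $f$ record the interval summands of a module, and let $g$ be any $\cC$-barcoding invariant. Suppose that $X$ is a non-interval indecomposable with $g([X])=[U]-[V]\neq0$, where $U,V\in\cC$. Since $f([X])=0$, the pair $(X,0)$ is separated by $g$ and not by $f$. The construction above turns it into the pair $(X\oplus V,U)$, which is separated by $f$ and not by $g$.
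\end{example}

\section{Discussion}\label{sec:discussion}

Lemma~\ref{lem:exchange} gives a reason why neither of two barcoding invariants with the same basis can outperform the other. The automorphism $-R$ of $\ksp(\cD)$ fixes $\ksp(\cC)$ pointwise, and precomposing with it turns $(f,g)$ into $(g,f)$. Hence any comparison that is preserved by such automorphisms is symmetric in $f$ and $g$. Inclusion of kernels is one comparison of this kind.

The common basis is exactly what the exchange requires. For arbitrary idempotent endomorphisms $f$ and $g$ of an abelian group, we have $fR=-fg$ and $gR=-gf$. These equal $-g$ and $-f$, respectively, if and only if $f$ and $g$ have the same image.

The involution need not send classes of modules to classes of modules, and the summands added in Theorem~\ref{thm:family} may be large. So the symmetry leaves room for one invariant to perform better on a particular kind of data, a possibility also raised in \cite{EK}.

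\end{document}
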